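\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{examp}[defn]{Example}
\newtheorem{question}{Question}[section]
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem*{intro:unique}{Theorem \ref{thm_unique}}
\newtheorem*{intro:lens}{Corollary \ref{cor_lens}}
\newtheorem*{intro:three}{Theorem \ref{thm_three}}
\newtheorem*{intro:sharp}{Theorem \ref{thm_sharp}}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\CP{\mathbb{CP}^2}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\Q{\mathcal{Q}}
\def\ZZ{\mathcal{Z}}
\def\B{\mathfrak{B}}
\def\LL{\mathfrak{L}}
\def\RR{\mathfrak{R}}
\def\wt{\widetilde}

\begin{document}

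\begin{center}
{\Large Uniqueness of 1-surgery and trisections of genus three}\\[4pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this note we prove that surgery along a loop is a well defined operation on trisections of closed 4-manifolds: the resulting trisection depends only on the homotopy class and the framing of the loop. This answers a question of Aranda and Moeller. It also answers a question of Meier, by showing that the genus three trisection of the spin of $L(p,q)$ does not depend on $q$. We then classify weakly reducible genus three trisections up to one stabilization, and we show that the stabilization cannot be omitted. In arbitrary genus, we attach to each group presentation a trisection which is invariant under Andrews--Curtis moves, and we classify those which come from one relator.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
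\section{Introduction}

Gay and Kirby \cite{GK} showed that every closed oriented smooth 4-manifold can be cut into three 1-handlebodies which meet pairwise in 3-dimensional handlebodies and all together in a closed surface. Such a decomposition is a trisection, and its genus is the genus of the surface. Trisections of genus at most two were classified by Meier and Zupan \cite{MZ}. In genus three, the known irreducible 4-manifolds are the spun lens spaces $S_p$ and their siblings $S_p'$. All of them come from $S^1\times S^3$ by \emph{1-surgery}, the operation which replaces the neighborhood $S^1\times B^3$ of a loop with $D^2\times S^2$ \cite{Meier,Pao}.

Aranda and Moeller \cite{AM} explained how to perform 1-surgery on a trisection $\T$ of genus $g$. One draws the loop on the trisection surface as a union $c$ of three embedded arcs, removes a disk around each of the three endpoints, and glues in a pair of pants. The result is a trisection $\T_c$ of genus $g+2$. A given loop can be drawn in infinitely many ways, and they asked whether $\T_c$ depends on the drawing \cite[Question 7.1]{AM}. The main goal of this paper is to show that it never does.

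\begin{intro:unique}
Let $\T$ be a trisection of a closed 4-manifold $X$. Every framed loop in $X$ is represented by a one-bridge curve. If two one-bridge curves $c$ and $c'$ represent isotopic unoriented framed loops, then $\T_c$ and $\T_{c'}$ are diffeomorphic trisections.
\end{intro:unique}

No stabilization is involved. The idea of sliding the three endpoints around the surface comes from \cite[Proposition 6.3]{AM}, where it is applied to embedded curves on a torus. We let the whole braid group of the three points act. Each of the three new handlebodies is insensitive to one of the points. Consequently, a crossing between two of the points can be applied to one handlebody without disturbing the other two, and modulo such crossings only homotopy theory is left. The construction of $\T_c$ is reviewed in Section \ref{section_surgery}, and the theorem is proved in Section \ref{section_unique}.

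\subsection*{Trisections of genus three}

Meier \cite{Meier} built a genus three trisection $\T(p,q)$ by spinning the genus one Heegaard splitting of $L(p,q)$. The underlying manifold $S_p$ does not depend on $q$, and he asked whether the trisection does \cite[Question 4.3]{Meier}.

\begin{intro:lens}
The trisections $\T(p,q)$ and $\T(p,q')$ are diffeomorphic for all $q,q'$ coprime to $p$.
\end{intro:lens}

We write $\T_p$ for this trisection and $\T_p'$ for its counterpart on $S_p'$.

Meier also conjectured that $S_p$ and $S_p'$ are the only irreducible manifolds of trisection genus three. Aranda and Moeller verified this for Farey diagrams, and proved that the simply connected Farey diagrams are standard \cite[Theorems 7.1 and 7.2]{AM}. The strongest result we know of in this direction is due to Aranda and Zupan \cite{AZ}. They proved the conjecture for all trisections which are weakly reducible or have a dependent triple, a class which contains the Farey diagrams. Their theorem identifies the 4-manifolds. Ours concerns the trisections themselves. Below, \emph{standard} means a connected sum of trisections of genus at most two, and $\U_1,\U_2,\U_3$ are the genus one trisections of $S^4$.

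\begin{intro:three}
Let $\T$ be a $(3;k_1,k_2,k_3)$-trisection which is weakly reducible or has a dependent triple. Then one of the following holds.
\begin{enumerate}
\item $\T$ is standard.
\item $(k_1,k_2,k_3)$ is $(1,1,1)$ or a permutation of $(1,0,0)$, and there is an $i$ with $k_i=1$ such that $\T\#\U_i\cong\T^*\#\U_i$. Here $\T^*$ is standard, or is $\T_p$ or $\T_p'$ for some $p\geq2$.
\end{enumerate}
\end{intro:three}

In particular, every $(3;0,0,0)$-trisection with a dependent triple is standard. In the second case the stabilization is sometimes necessary.

\begin{intro:sharp}
For odd $p\geq 3$, the manifold $S_p$ has at least $\phi(p)/2$ pairwise non-diffeomorphic weakly reducible trisections of genus three, where $\phi$ is Euler's function. Each of them becomes diffeomorphic to $\T_p\#\U_1$ after one stabilization.
\end{intro:sharp}

We tell these apart with the Nielsen invariants of Islambouli \cite{Is}. We do not settle Meier's conjecture, and we do not know whether the stabilization is ever needed on a simply connected manifold (Question \ref{question_last}).

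\subsection*{Presentations}

Theorem \ref{thm_unique} can be iterated. In Section \ref{section_presentations} we attach a trisection of genus $k+2n$ to every presentation with $k$ generators and $n$ relators, and we prove that it is invariant under Andrews--Curtis moves. Meier's spun trisections are of this form, so they remember no more of a Heegaard splitting than its presentation of the fundamental group. For $n=1$ we obtain a complete classification in every genus (Theorem \ref{thm_one_relator}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trisections of 4-manifolds}\label{section_prelim}

This section has two parts. The first fixes our conventions and lists the classification results we use. The second expresses framed loops in terms of the trisection surface. Manifolds are smooth and oriented, diffeomorphisms preserve orientation, and indices are taken mod 3.

\subsection{Handlebodies and trisections}

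A \emph{meridian} of a handlebody is a curve on its boundary which bounds a disk in it. A handlebody with boundary $F$ is determined by its meridians, so diffeomorphisms of $F$ act on the set of such handlebodies. We write $t_e$ for the Dehn twist about a curve $e$.

We describe a $(g;k_1,k_2,k_3)$-trisection $X=X_1\cup X_2\cup X_3$ by its spine $\T=(F;V_1,V_2,V_3)$. Here $F$ is a closed surface of genus $g$, the $V_i$ are handlebodies bounded by $F$, and $\partial X_i=V_{i+1}\cup V_{i+2}\cong\#^{k_i}S^1\times S^2$. The spine determines the trisection \cite{GK}. Two trisections are \emph{diffeomorphic}, written $\T\cong\T'$, if a diffeomorphism $F\to F'$ takes each $V_i$ to $V_i'$. Equivalently, their diagrams are related by handle slides and a diffeomorphism of the surface.

There are six trisections of genus one: those of $\CP$ and $\overline{\CP}$, the trisection $\ZZ_1$ of $S^1\times S^3$, and the trisections $\U_1,\U_2,\U_3$ of $S^4$, where $\U_i$ has $k_i=1$. Put $\ZZ_k=\#^k\ZZ_1$; its three handlebodies coincide. Let $\Q$ and $\wt\Q$ be the usual genus two trisections of $S^2\times S^2$ and $\CP\#\overline{\CP}$. A trisection is \emph{standard} if it is a connected sum of genus one trisections and copies of $\Q$.

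\begin{thm}[\cite{MZ,MSZ}]\label{thm_known}
Every trisection of genus at most two is standard. Every $(g;k_1,k_2,k_3)$-trisection with $k_i\geq g-1$ for some $i$ is a connected sum of genus one trisections.
\end{thm}

A trisection is \emph{reducible} if some essential curve is a meridian of all three handlebodies. It is \emph{stabilized} if a common meridian of two of them meets a meridian of the third exactly once. In genus three either condition splits the trisection as a non-trivial connected sum, so the trisection is standard by Theorem \ref{thm_known}.

We will use two ways of seeing that a diffeomorphism preserves a handlebody.

\begin{lem}\label{lem_preserve}
Let $W$ be a handlebody with boundary $\Sigma$.
\begin{enumerate}
\item Let $B$ be a non-separating meridian of $W$, and let $\Sigma'$ be $\Sigma$ compressed along $B$. Then $W$ is determined by the handlebody $W'$ which it induces on $\Sigma'$. In particular, $W$ is preserved by any diffeomorphism which fixes $B$ and induces a map of $\Sigma'$ isotopic to the identity.
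\item If a meridian $\delta$ of $W$ bounds a pair of pants together with curves $e$ and $e'$, then $t_\delta$ and $t_et_{e'}^{-1}$ preserve $W$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), $W$ is obtained from $W'$ by attaching a 1-handle at the two scars of the compression. For (2), the pair of pants and a disk bounded by $\delta$ form an annulus, which can be properly embedded in $W$ with boundary $e\cup e'$. Twist $W$ along the disk and along the annulus.
\end{proof}

\subsection{Framed loops}

Let $\Gamma(X)$ be the fundamental group of the oriented frame bundle of $X$. An oriented loop with a normal framing lifts to this bundle, and so defines a conjugacy class in $\Gamma(X)$. Homotopic loops in a 4-manifold are isotopic, and $\pi_1SO(3)\to\pi_1SO(4)$ is an isomorphism. Hence this conjugacy class determines the framed loop up to isotopy. Reversing the loop inverts the class.

A neighborhood of $F$ in $X$ is $F\times\R^2$, and $V_i$ meets it in $F\times\rho_i$ for three rays $\rho_i$. Thus a unit tangent vector of $F$ determines a frame of $X$. Let $\Pi=\pi_1(UTF)$ be the fundamental group of the unit tangent bundle, and let $z$ be the central class of the fiber. We also write $z$ for its image in $\Gamma(X)$. For an oriented immersed curve $\delta\subset F$, let $\vec\delta\in\Pi$ be its tangent lift, defined up to conjugacy.

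\begin{lem}\label{lem_frames}
The map $\Pi\to\Gamma(X)$ is onto. Its kernel is normally generated by $z^2$ and the elements $\vec\delta z$, where $\delta$ runs through a cut system for each of $V_1,V_2,V_3$.
\end{lem}
\begin{proof}
Comparing the homotopy sequences of the two bundles shows that the frame bundle of $X$ restricted to $F$ has fundamental group $\Pi/\langle z^2\rangle$. We obtain $X$ from $F\times D^2$ by attaching 2-handles along the curves $\delta$, and then handles of higher index. Each 2-handle kills the lift of $\delta$ which extends over its core. The tangent vector of $\delta$ turns once with respect to a framing of the core, so this lift is $\vec\delta z$.
\end{proof}

Recall that a spin structure on $X$ is a homomorphism $\Gamma(X)\to\Z/2$ which is non-zero on $z$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surgery along a Simple Closed Curve}\label{section_surgery}

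Fix a trisection $\T=(F;V_1,V_2,V_3)$ of $X$. The following are the decomposed curves with $|a_i|=1$ of \cite[Section 6]{AM}.

\begin{defn}
A \emph{one-bridge curve} is an oriented immersed closed curve $c\subset F$ with three marked points $b_1,b_2,b_3$, none a double point, which cut it into embedded arcs $a_1,a_2,a_3$. The arc $a_i$ runs from $b_{i+1}$ to $b_{i+2}$. Different arcs may cross.
\end{defn}

Pushing the interior of each $a_i$ into $V_i$ turns $c$ into an embedded loop in $X$. We give it the \emph{surface framing}, formed by the normal to $c$ in $F$ and the two directions of $\R^2$. Let $X_c$ be the result of 1-surgery on this framed loop. The \emph{class} of $c$ is
\[ w(c)=\vec c\,z\in\Gamma(X). \]
Two one-bridge curves represent isotopic unoriented framed loops exactly when their classes agree up to conjugation and inversion.

Let $D_i$ be a small disk about $b_i$, parametrized so that $c$ crosses it along the horizontal diameter, and put $B_i=\partial D_i$. Do the same for the equator of $S^2$ with three marked points. Let $P$ be the complement of those three disks in $S^2$, with its orientation reversed. The equator meets $P$ in three disjoint arcs, the \emph{seams}. Define
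\[ \Sigma=\big(F-\mathrm{int}(D_1\cup D_2\cup D_3)\big)\cup P. \]
The arc $a_i$ and the $i$th seam form a simple closed curve $A_i\subset\Sigma$. Choose a cut system $\alpha_i$ for $V_i$ which misses $a_i$ and the three disks. Let $W_i$ be the handlebody with cut system $\alpha_i\cup\{A_i,B_i\}$, and set
\[ \T_c=(\Sigma;W_1,W_2,W_3). \]

\begin{remark}[Other gluings]
One can also close up $a_i$ with an arc of $P$ which twists around the boundary. The same diagram is obtained by keeping the seam and letting $a_i$ spiral around the corresponding disks. So our definition covers all the diagrams in \cite[Question 7.1]{AM}.
\end{remark}

The next statement is contained in \cite{AM}; see also \cite{AZ}. We include a proof in order to identify the framing.

\begin{prop}\label{prop_surgery}
If $\T$ is a $(g;k_1,k_2,k_3)$-trisection of $X$, then $\T_c$ is a $(g+2;k_1,k_2,k_3)$-trisection of $X_c$. The handlebody $W_i$ does not depend on the choice of $\alpha_i$.
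\end{prop}
\begin{proof}
The pushed-in loop has the form $\theta\mapsto(c(\theta),r(\theta))\in F\times\R^2$, where $r:S^1\to\rho_1\cup\rho_2\cup\rho_3$ is a fixed map. Extend $c$ to an immersion of the annulus $S^1\times(-1,1)$. This identifies a thin regular neighborhood $N$ of the loop with a neighborhood of the graph of $r$ in $S^1\times(-1,1)\times\R^2$. Neither the surface framing of $N$ nor the way the trisection cuts $N$ depends on $\T$ or $c$.

In particular the same $N$ sits around the equator in the genus zero trisection of $S^4$. There the surface framing comes from a spanning disk, so $S^4-\mathrm{int}\,N=D^2\times S^2$ with its standard boundary identification. Hence
\[ X_c=(X-\mathrm{int}\,N)\cup_{\partial N}\overline{(S^4-\mathrm{int}\,N)}, \]
and the gluing respects the two trisections. The triple intersection of the glued pieces is $\Sigma$.

The loop meets $X_i$ in the arc $a_{i+1}\cup a_{i+2}\subset\partial X_i$. So $N\cap X_i$ is a 4-ball whose frontier is a 3-ball, and the $i$th new piece is $X_i\natural B^4\cong X_i$.

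The loop meets $V_i$ in the trivial arc $a_i$ and the point $b_i$. So the corresponding new 3-dimensional piece is the union of $V_i-\mathrm{int}\,N$ and $B^3-\mathrm{int}\,N$ along an annulus and a disk. This disk is bounded by $B_i$. The bridge disks of the two trivial arcs glue to a disk bounded by $A_i$, and the curves $\alpha_i$ bound disks in $V_i-N$. Cutting along all these disks leaves two balls glued along a disk. Thus the piece is $W_i$, and its description does not involve $\alpha_i$.
\end{proof}

Removing $N$ does not change $\Gamma(X)$. Gluing in $D^2\times S^2$ kills $\vec c\,z$, as in Lemma \ref{lem_frames}. We get a natural surjection
\[ \nu_c:\Gamma(X)\to\Gamma(X_c),\qquad \ker\nu_c=\langle\!\langle w(c)\rangle\!\rangle. \]
It sends the class of a loop in $UT(F-\bigcup D_i)$ to the class of the same loop in $UT\Sigma$.

\begin{examp}[Trivial loops]\label{examp_trivial}
If $c$ lies in a disk of $F$, then $\T_c$ is the connected sum of $\T$ with a genus two trisection of an $S^2$-bundle over $S^2$. By Theorem \ref{thm_known}, an embedded circle (class $1$) gives $\T\#\Q$, and a circle with one spiral added (class $z$) gives $\T\#\wt\Q$.
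\end{examp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of 1-Surgery}\label{section_unique}

\begin{thm}\label{thm_unique}
Let $\T$ be a trisection of a closed 4-manifold $X$. Every framed loop in $X$ is represented by a one-bridge curve. If two one-bridge curves $c$ and $c'$ represent isotopic unoriented framed loops, then $\T_c$ and $\T_{c'}$ are diffeomorphic trisections.
\end{thm}

We first reduce the problem to a double coset computation in a braid group. We then carry out the computation, and finally we deal with the orientation of the loop.

\subsection{Braids}\label{subsection_braids}

Fix a disk $D\subset F$ and an embedded one-bridge curve $c^0=a_1^0\cup a_2^0\cup a_3^0$ in its interior, with marked disks $D_1,D_2,D_3\subset D$. Write $\T_{c^0}=(\Sigma;W_1^0,W_2^0,W_3^0)$, with curves $A_i^0$ and $B_i$. The subsurface
\[ G=\big(D-\mathrm{int}(D_1\cup D_2\cup D_3)\big)\cup P \]
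has genus two and one boundary component. We have $W_i^0=V_i\natural G_i$, where $G_i$ is the genus two handlebody with cut system $\{A_i^0,B_i\}$.

Let $\B$ be the fundamental group of the space of embeddings $D_1\sqcup D_2\sqcup D_3\to F$, the framed pure braid group of $F$. Define $\B_{ij}$ in the same way with the two disks $D_i,D_j$. Following a single disk gives homomorphisms
\[ p_1,p_2,p_3:\B\to\Pi. \]
Here base points are identified through $UTD$. This is unambiguous, because $\pi_1(UTD)$ is generated by the central element $z$. We multiply loops from right to left. We will use the exact sequences of the fibrations which forget a disk; see \cite[Chapters 4 and 9]{FM}.

By isotopy extension, a braid $\varphi\in\B$ gives a diffeomorphism of $F$ which is isotopic to the identity and fixes the three disks. Extending it by the identity on $P$ gives a mapping class of $\Sigma$, also denoted $\varphi$. The handlebody which Section \ref{section_surgery} associates with the arc $\varphi(a_i^0)$ is $\varphi W_i^0$.

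Two kinds of braids will be important.
\begin{itemize}
\item A \emph{diagonal} braid moves the whole disk $D$ around a framed loop $u\in\Pi$. It has $p_1=p_2=p_3=u$. It fixes the arcs $a_i^0$, so it preserves every $W_i^0$.
\item Let $K_i$ be the kernel of the map $\B\to\B_{i+1,i+2}$ which forgets $D_i$. By Lemma \ref{lem_preserve}(1), an element of $K_i$ preserves \emph{every} handlebody having $B_i$ as a meridian.
\end{itemize}

For $\varphi\in\B$, let $c(\varphi)$ be the one-bridge curve $\varphi(a_1^0)\cup a_2^0\cup a_3^0$, and put
\[ \T(\varphi)=\T_{c(\varphi)}=(\Sigma;\varphi W_1^0,W_2^0,W_3^0),\qquad \omega(\varphi)=p_3(\varphi)p_2(\varphi)^{-1}\in\Pi. \]

\begin{lem}\label{lem_normal}
The class of $c(\varphi)$ is the image of $\omega(\varphi)$ in $\Gamma(X)$. For every one-bridge curve $c$, there is a braid $\varphi$ such that $\T_c\cong\T(\varphi)$ and $w(c)$ is conjugate to $w(c(\varphi))$.
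\end{lem}
\begin{proof}
After an isotopy of $F$ we may assume that the marked disks of $c$ are the $D_i$. A neighborhood of $D_{i+1}\cup a_i\cup D_{i+2}$ is a disk disjoint from $D_i$, and any two embeddings of a pair of disks in $F$ are isotopic. Hence $a_i=\varphi_i(a_i^0)$ for some $\varphi_i\in\B$, and
\[ \T_c=(\Sigma;\varphi_1W_1^0,\varphi_2W_2^0,\varphi_3W_3^0). \]
The isotopy from the identity to $\varphi_i$ shows that the tangent lift of $a_i$ is homotopic to that of $a_i^0$, preceded by $p_{i+1}(\varphi_i)^{-1}$ and followed by $p_{i+2}(\varphi_i)$. The lifts of the three arcs $a_i^0$ together contribute the central factor $z^{\pm1}$. Therefore $w(c)$ is the image of
\begin{equation}\label{eq_class}
p_2(\varphi_3)p_1(\varphi_3)^{-1}\cdot p_1(\varphi_2)p_3(\varphi_2)^{-1}\cdot p_3(\varphi_1)p_2(\varphi_1)^{-1}.
\end{equation}
Taking $\varphi_2=\varphi_3=1$ proves the first claim.

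The following moves change $\T_c$ only by a diffeomorphism, and change \eqref{eq_class} only by a conjugation.
\begin{enumerate}
\item[(i)] Multiply all three $\varphi_i$ on the left by the same braid.
\item[(ii)] Multiply one $\varphi_i$ on the right by a diagonal braid or by an element of $K_i$.
\end{enumerate}
Use (i) to arrange $\varphi_3=1$, and (ii) to arrange $p_1(\varphi_2)=1$. The image of $\varphi_2$ in $\B_{13}$ is now represented by a motion of $D_3$ alone, which we can perturb to miss $D_2$. This gives $\psi\in K_3$ with $\varphi_2\in\psi K_2$. By (ii) we may take $\varphi_2=\psi$. By (i) we pass to the triple $(\psi^{-1}\varphi_1,1,\psi^{-1})$, and by (ii) to $(\psi^{-1}\varphi_1,1,1)$.
\end{proof}

\subsection{The double cosets}

Let $\LL\subset\B$ be the subgroup which preserves both $W_2^0$ and $W_3^0$, and let $\RR\subset\B$ be the subgroup which preserves $W_1^0$. The diffeomorphism type of $\T(\varphi)$ depends only on the double coset $\LL\varphi\RR$. Let
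\[ p=(p_2,p_3):\B\to\Pi\times\Pi. \]
The next lemma is the key step. It says that crossings between $D_2$ and $D_3$ have no effect.

\begin{lem}\label{lem_crossing}
If $\kappa\in\ker p$, then $\T(\kappa\varphi)\cong\T(\varphi)$ for every $\varphi\in\B$.
\end{lem}
\begin{proof}
Since $p_3(\kappa)=1$, the image of $\kappa$ in $\B_{23}$ is represented by a motion of $D_2$ alone, that is, by an element of $\pi_1UT(F-D_3)$. Since $p_2(\kappa)=1$, this element lies in the kernel of $\pi_1UT(F-D_3)\to\Pi$. The kernel is normally generated by one element $\xi$: a small loop around $D_3$, lifted using a vector field which extends over the disk it bounds.

Write our element as a product of conjugates $\gamma\xi^{\pm1}\gamma^{-1}$. Choose the paths $\gamma$ to miss $D_1$, and choose $\xi$ so small that it does not enclose $D_1$. We obtain a braid $\lambda\in\B$ with the same image as $\kappa$ in $\B_{23}$.

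Only $D_2$ moves in $\lambda$, so $\lambda\in K_2$. Forgetting $D_3$ kills $\xi$, so $\lambda\in K_3$. Hence $\lambda\in\LL$. Finally $\lambda^{-1}\kappa\in K_1$, so $\kappa\varphi W_1^0=\lambda\varphi W_1^0$. Thus $\lambda$ is a diffeomorphism from $\T(\varphi)$ to $\T(\kappa\varphi)$.
\end{proof}

Both $p(\LL)$ and $p(\RR)$ contain the diagonal of $\Pi\times\Pi$. A subgroup containing the diagonal has the form $\{(u,v):vu^{-1}\in I\}$ for a normal subgroup $I\subset\Pi$. Let $I_\LL$ and $I_\RR$ be the normal subgroups which arise in this way.

\begin{lem}\label{lem_meridians}
The product $I_\LL I_\RR$ contains the kernel of $\Pi\to\Gamma(X)$.
\end{lem}
\begin{proof}
We check the normal generators of Lemma \ref{lem_frames}. Rotating $D_i$ once is a braid with $p_i=z^{\pm1}$ which acts as $t_{B_i}$. The curves $B_1,B_2,B_3$ bound $P$, and $B_1$ is a meridian of $W_1^0$. By Lemma \ref{lem_preserve}(2), $t_{B_2}t_{B_3}^{-1}$ preserves $W_1^0$. Hence $z^2\in I_\RR$.

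Let $\delta$ be a curve in a cut system for $V_i$, chosen to miss $D$. It is a meridian of $W_i^0$. Put $j=3$ if $i\in\{1,2\}$, and $j=2$ if $i=3$. Let $\delta'$ be a band sum of $\delta$ and $B_j$ in $F-\bigcup \mathrm{int}\, D_l$, so that $\delta,\delta',B_j$ bound a pair of pants. Then $\delta$ and $\delta'$ cobound an annulus in $F$ which contains $D_j$ and no other marked disk. Translating $D_j$ once around this annulus is a braid which acts as $t_{\delta'}t_\delta^{-1}$, and whose $j$th strand is conjugate to $\vec\delta^{\,\pm1}$. After composing it with one rotation of $D_j$ we get a braid $\psi\in K_j$ which acts as
\[ \big(t_{\delta'}t_{B_j}^{-1}\big)\,t_\delta^{-1}. \]
Its $j$th strand is conjugate to $\vec\delta^{\,\pm1}z^{\pm1}$, and its other strands are trivial.

By Lemma \ref{lem_preserve}(2), $\psi$ preserves $W_i^0$. Since $\psi\in K_j$, it also preserves $W_j^0$. So $\psi\in\RR$ if $i=1$, and $\psi\in\LL$ if $i=2,3$. As $z^2\in I_\RR$, the signs are irrelevant, and $\vec\delta z\in I_\LL I_\RR$.
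\end{proof}

\begin{lem}\label{lem_oriented}
If $\omega(\varphi)$ and $\omega(\varphi')$ have conjugate images in $\Gamma(X)$, then $\T(\varphi)\cong\T(\varphi')$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_crossing}, the diffeomorphism type of $\T(\varphi)$ depends only on the double coset $p(\LL)\,p(\varphi)\,p(\RR)$. Multiplying on the right by a diagonal element, we see that this double coset contains $(1,\omega(\varphi))$. By Lemma \ref{lem_meridians} we can write $\omega(\varphi')=n\,u\,\omega(\varphi)\,u^{-1}n'$ with $n\in I_\LL$, $n'\in I_\RR$ and $u\in\Pi$. Then
\[ (1,\omega(\varphi'))=(1,n)(u,u)\cdot(1,\omega(\varphi))\cdot(u^{-1},u^{-1})(1,n'), \]
so the two double cosets agree.
\end{proof}

\subsection{Reversing the loop}

The labels of its arcs orient a one-bridge curve, and braids preserve this orientation. To reverse it we use the hyperelliptic involution.

Let $\Sigma'$ be the compression of $\Sigma$ along $B_1$. Compressing turns $P$ into an annulus $P'$, so
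\begin{equation}\label{eq_compressed}
\Sigma'=\big(F-\mathrm{int}(D_2\cup D_3)\big)\cup P'.
\end{equation}
The subsurface $G$ becomes a one-holed torus $G'\subset\Sigma'$. The core $m$ of $P'$ is isotopic in $\Sigma'$ to $B_2$ and to $B_3$. The curves $m$ and $A_1^0$ form a basis for $H_1(G')$.

\begin{lem}\label{lem_reverse}
For each $\varphi\in\B$ there is a braid $\varphi^*$ with $\omega(\varphi^*)=\omega(\varphi)^{-1}$ and $\T(\varphi^*)\cong\T(\varphi)$.
\end{lem}
\begin{proof}
Cap $G$ with a disk $\Delta$. The hyperelliptic involution of the resulting genus two surface preserves every unoriented curve up to isotopy, so it extends over each $G_i$. Choose it to preserve $B_1$, and isotope it in the complement of $B_1$ so that it fixes $\Delta$ pointwise. Extending by the identity gives a diffeomorphism $\iota$ of $\Sigma$, supported in $G$, which preserves $B_1$ and each $W_i^0=V_i\natural G_i$. The induced map $\iota'$ of $\Sigma'$ is supported in $G'$ and acts as $-1$ on $H_1(G')$.

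Let $\sigma$ be a half twist of $F$, supported in $D-D_1$, which reverses the arc $a_1^0$ and exchanges $D_2$ with $D_3$. Extend it over $P'$ by a map which exchanges the ends and reverses the first seam. The resulting diffeomorphism $h$ of $\Sigma'$ is also supported in $G'$ and acts as $-1$ on $H_1(G')$. So $h$ and $\iota'$ differ by a power of $t_{\partial G'}$. The twist $t_{\partial G}$ preserves $B_1$ and each $W_i^0$, so after composing $\iota$ with a power of it we may assume $\iota'=h$.

Let $\varphi^*=\sigma\varphi\sigma^{-1}\in\B$. Since $\sigma$ is isotopic to the identity within $D$ and exchanges the two disks, $p_2(\varphi^*)=p_3(\varphi)$ and $p_3(\varphi^*)=p_2(\varphi)$. Thus $\omega(\varphi^*)=\omega(\varphi)^{-1}$. On $\Sigma'$ the maps $\varphi^*$ and $\iota\varphi\iota^{-1}$ both induce $h\varphi h^{-1}$. By Lemma \ref{lem_preserve}(1),
\[ \varphi^*W_1^0=\iota\varphi\iota^{-1}W_1^0=\iota\varphi W_1^0. \]
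Hence $\iota$ takes $\T(\varphi)$ to $\T(\varphi^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_unique}]
Moving $D_3$ alone realizes any element of $\Pi$ as $\omega(\varphi)$. By Lemmas \ref{lem_frames} and \ref{lem_normal}, every element of $\Gamma(X)$ is then the class of a one-bridge curve. This proves existence. For uniqueness, Lemma \ref{lem_normal} reduces us to curves $c(\varphi)$ and $c(\varphi')$. By Lemma \ref{lem_reverse} we may assume that their classes are conjugate, and then Lemma \ref{lem_oriented} applies.
\end{proof}

From now on we write $\T[w]$ for the 1-surgery of $\T$ along any one-bridge curve of class $w\in\Gamma(X)$. Choosing the curve in one summand shows that $(\T\#\T')[w]\cong\T[w]\#\T'$ when $w$ comes from $\Gamma(X)$.

\begin{examp}[Simply connected manifolds]\label{examp_simply}
If $X$ is simply connected, then $\Gamma(X)=\{1,z\}$. By Example \ref{examp_trivial}, every 1-surgery on $\T$ is $\T\#\Q$ or $\T\#\wt\Q$. If $X$ is not spin, then $z=1$ and these two trisections are diffeomorphic. Taking $\T$ of genus one, we recover the standardness of simply connected Farey diagrams \cite[Theorem 7.2]{AM}.
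\end{examp}

\subsection{Several loops}

Each diffeomorphism used above is either supported in $G$, or comes from a diffeomorphism of $F$ which is isotopic to the identity and takes marked disks to marked disks. The group $\Pi$ is generated by loops in $UT(F-D)$. So the diffeomorphism $\T_c\to\T_{c'}$ of Theorem \ref{thm_unique} takes $\nu_c$ to $\nu_{c'}$, up to conjugation. We can therefore define inductively
\[ \T[w_1,\dots,w_n]=\T[w_1,\dots,w_{n-1}][w_n],\qquad w_1,\dots,w_n\in\Gamma(X), \]
where $w_n$ is carried along by the natural surjections.

\begin{thm}\label{thm_AC}
The trisection $\T[w_1,\dots,w_n]$ is unchanged up to diffeomorphism if we permute the $w_i$, invert or conjugate one of them, or replace $w_i$ with $w_iw_j$ for some $j\neq i$.
\end{thm}
\begin{proof}
We first show that two consecutive surgeries commute. Represent $w_1$ by a one-bridge curve $c$, and pick a small disk $D'$ away from $c$. Represent $w_2$ by a curve $c'$ of the form $c(\varphi)$ based in $D'$, so that $a_2'$ and $a_3'$ lie in $D'$. The set $a_1\cup D_1\cup D_2\cup D_3$ has a neighborhood consisting of two disks, so we may take $\varphi$ to be supported away from it. Then $a_i\cap a_i'=\emptyset$ for each $i$, and each curve misses the marked disks of the other. Choose $\alpha_i$ to miss $a_i$, $a_i'$ and all six disks. Now $(\T_c)_{c'}$ and $(\T_{c'})_c$ have the same diagram, with cut systems $\alpha_i\cup\{A_i,B_i,A_i',B_i'\}$, and the same natural surjection from $\Gamma(X)$.

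So we may permute the $w_i$, and assume that the one being changed is $w_n$. The other $w_j$ map trivially under the first $n-1$ surgeries. Each of the listed moves thus changes the image of $w_n$ at most by conjugation or inversion, and Theorem \ref{thm_unique} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trisections from Presentations}\label{section_presentations}

Let $\mathbb F_k$ be the free group of rank $k$. For $\ZZ_k=(F;V,V,V)$, a spin structure gives an isomorphism $\Gamma(\#^kS^1\times S^3)\cong\mathbb F_k\times\langle z\rangle$, where $\mathbb F_k=\pi_1(V)$ and $z$ has order two.

\begin{lem}\label{lem_auto}
If $f$ is an automorphism of $\mathbb F_k\times\langle z\rangle$, then $\ZZ_k[w_1,\dots,w_n]\cong\ZZ_k[f(w_1),\dots,f(w_n)]$.
\end{lem}
\begin{proof}
Every diffeomorphism of $V$ is a symmetry of $\ZZ_k$. Handle slides, flips and exchanges realize all outer automorphisms of $\mathbb F_k$. A twist along a meridian disk multiplies each element by $z$ raised to its intersection number with the disk. Together with inner automorphisms, these generate the automorphism group of $\mathbb F_k\times\langle z\rangle$.
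\end{proof}

Given a presentation $\mathcal P=\langle x_1,\dots,x_k\mid r_1,\dots,r_n\rangle$, define
\[ \T(\mathcal P)=\ZZ_k[r_1,\dots,r_n]. \]
This is a $(k+2n;k,k,k)$-trisection of a spin manifold with fundamental group presented by $\mathcal P$. By Theorem \ref{thm_AC} and Lemma \ref{lem_auto}, it depends on $\mathcal P$ only up to Andrews--Curtis moves on the relators and automorphisms of $\mathbb F_k$.

For $p\geq0$ put
\[ \T_p=\ZZ_1[x^p],\qquad \T_p'=\ZZ_1[x^pz]. \]
These are genus three trisections of Pao's manifolds $S_p$ and $S_p'$. For odd $p$ they are diffeomorphic, by the automorphism $x\mapsto xz$.

\begin{examp}[Small $p$]\label{examp_small}
By Example \ref{examp_trivial}, $\T_0=\ZZ_1\#\Q$ and $\T_0'=\ZZ_1\#\wt\Q$. For $p=1$, take $c$ to be a longitude of the torus, and take $\alpha_1=\alpha_2$ to be a meridian which crosses $c$ once, in $a_3$. This curve meets $A_3$ once, so $\T_1$ is stabilized and hence standard. Thus $\T_1\cong\U_1\#\U_2\#\U_3$. It follows that $\T(\mathcal P)$ is a standard trisection of $S^4$ whenever $\mathcal P$ can be taken to $\langle x_1,\dots,x_k\mid x_1,\dots,x_k\rangle$ by Andrews--Curtis moves.
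\end{examp}

\subsection{Spun 4-manifolds}

Let $(F;\delta,\varepsilon)$ be a genus $k$ Heegaard diagram of a closed 3-manifold $M$, and let $M^\circ$ be $M$ minus a ball. Meier \cite[Theorem 1.4]{Meier} constructs a trisection of genus $3k$ of the spin $\partial(M^\circ\times D^2)$, as follows. The handle of $F$ with meridian $\varepsilon_l$ is replaced with three parallel tubes. The $i$th cut system consists of two curves for each $l$, namely the meridian of the $i$th tube and the curve which runs along the other two tubes, together with a copy of $\delta$ routed through one of those other two tubes.

\begin{thm}\label{thm_spun}
Meier's trisection of the spin of $M$ is diffeomorphic to $\T(\mathcal P)$, where $\mathcal P$ is the presentation of $\pi_1(M)$ whose generators are dual to $\delta$ and whose relators are read from $\varepsilon$.
\end{thm}
\begin{proof}
Fix $l$. Call the meridians of the three tubes $A_i$, and call the other three curves $B_i$. The curves $B_1,B_2,B_3$ bound a pair of pants $P$, made of the sides of the tubes which face each other and a triangle at each end. Removing $P$ and capping with three disks restores the original handle. The arcs $A_i-P$ then join up to form $\varepsilon_l$, and each copy of $\delta$ becomes the original $\delta$.

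So Meier's diagram is obtained from $\ZZ_k=(F;V_\delta,V_\delta,V_\delta)$ by 1-surgery along $\varepsilon_1,\dots,\varepsilon_k$, with some framings and orientations. The spin of $M$ bounds the parallelizable manifold $M^\circ\times D^2$, so it has a spin structure. Pull this back to $\Gamma(\#^kS^1\times S^3)$. In the corresponding splitting $\mathbb F_k\times\langle z\rangle$, the class of each $\varepsilon_l$ lies in $\mathbb F_k$, and so it is the $l$th relator up to conjugation and inversion.
\end{proof}

The genus one splitting of $L(p,q)$ has presentation $\langle x\mid x^p\rangle$, so its spun trisection $\T(p,q)$ is $\T_p$.

\begin{cor}\label{cor_lens}
The trisections $\T(p,q)$ and $\T(p,q')$ are diffeomorphic for all $q,q'$ coprime to $p$.
\end{cor}

\subsection{One relator}

Theorem \ref{thm_known} classifies the $(g;k,k,k)$-trisections with $k\geq g-1$. In the next case, $k=g-2$, we can list all those which are 1-surgeries.

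\begin{thm}\label{thm_one_relator}
Every $(k+2;k,k,k)$-trisection which is a 1-surgery has the form $\ZZ_k[w]$ with $w\in\mathbb F_k\times\langle z\rangle$. Moreover, $\ZZ_k[w]\cong\ZZ_k[w']$ if and only if an automorphism of $\mathbb F_k\times\langle z\rangle$ takes $w$ to $w'$ or to $w'^{-1}$.
\end{thm}
\begin{proof}
The only $(k;k,k,k)$-trisection is $\ZZ_k$, which gives the first claim. The condition in the second claim is sufficient by Theorem \ref{thm_unique} and Lemma \ref{lem_auto}.

Conversely, let $r,r'\in\mathbb F_k$ be the projections of $w,w'$. The first 4-dimensional piece of $\ZZ_k[w]$ has fundamental group $\mathbb F_k$, and the kernel of its map to the fundamental group of the 4-manifold is $\langle\!\langle r\rangle\!\rangle$. So a diffeomorphism of trisections gives an automorphism of $\mathbb F_k$ which takes $\langle\!\langle r\rangle\!\rangle$ to $\langle\!\langle r'\rangle\!\rangle$. By a theorem of Magnus, two elements of a free group with the same normal closure are conjugate up to inversion \cite[Proposition II.5.8]{LS}. Hence we may assume $r'=r$, so that $w'=w$ or $w'=wz$.

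If some homomorphism $\chi:\mathbb F_k\to\Z/2$ is non-zero on $r$, then $u\mapsto uz^{\chi(u)}$ takes $w$ to $wz$. Otherwise exactly one of $\ZZ_k[w]$ and $\ZZ_k[wz]$ is spin, so $w'=w$.
\end{proof}

In particular, Whitehead's algorithm \cite[Section I.4]{LS} decides whether two trisections $\ZZ_k[w]$ and $\ZZ_k[w']$ are diffeomorphic. For $k=1$, the complete list is $\T_p$ for $p\geq0$ and $\T'_p$ for even $p\geq0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trisections of Genus 3}\label{section_three}

We recall some definitions from \cite{AZ}. Let $\T=(\Sigma;W_1,W_2,W_3)$ be a trisection. It is \emph{weakly reducible} if a non-separating meridian of one handlebody is disjoint from a non-separating common meridian of the other two. A \emph{dependent triple} consists of three disjoint non-separating meridians, one for each handlebody, which are linearly dependent in $H_1(\Sigma)$.

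A \emph{five-chain centered at $W_1$} is a sequence of curves $(B_3,A_2,B_1,A_3,B_2)$ with the following properties. The curves with index $i$ are meridians of $W_i$. Consecutive curves meet once, and all other pairs are disjoint. The curves $B_1,B_2,B_3$ bound a pair of pants. Five-chains centered at $W_2$ or $W_3$ are defined by permuting the indices cyclically.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{AZ}}]\label{thm_AZ}
A genus three trisection which is weakly reducible or has a dependent triple is reducible or contains a five-chain.
\end{thm}

\subsection{Five-chains}

In this subsection the genus $g$ is arbitrary. We show that one stabilization turns any trisection with a five-chain into a 1-surgery.

Suppose that $\T$ has a five-chain centered at $W_1$, with pair of pants $P$. A neighborhood of $P\cup A_2\cup A_3$ has genus two and one boundary component. It is obtained from a neighborhood of the chain by capping one of the two boundary components with a disk. The neighborhood of a chain of five curves is unique up to diffeomorphism, and it has an involution which preserves each curve and exchanges the two boundary components. So we can identify the neighborhood of $P\cup A_2\cup A_3$ with the surface $G$ of Subsection \ref{subsection_braids}, in such a way that the chain becomes $(B_3,A_2^0,B_1,A_3^0,B_2)$.

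For $j=2,3$, the curves $A_j$ and $B_j$ cut $G$ into a planar surface, so $\partial G$ bounds a disk in $W_j$. Therefore
\begin{equation}\label{eq_chained}
\T=(\Sigma;W_1,V_2\natural G_2,V_3\natural G_3),\qquad B_1\text{ a meridian of }W_1,
\end{equation}
where $V_2,V_3$ are handlebodies bounded by a surface $F$ of genus $g-2$.

Compress along $B_1$ to get the surface $\Sigma'$ of \eqref{eq_compressed}, with its curve $m$. Let $W_1'$ be the handlebody induced by $W_1$. For $j=2,3$ let $W_j'=V_j\natural J$, where $J$ is the solid torus with meridian $m$. The passage from $\T$ to $\T'=(\Sigma';W_1',W_2',W_3')$ is the five-chain surgery of \cite[Section 5]{AZ}.

\begin{lem}\label{lem_chain}
A triple $\T$ of the form \eqref{eq_chained} is a $(g;k_1,k_2,k_3)$-trisection if and only if $\T'$ is a $(g-1;k_1+1,k_2,k_3)$-trisection.
\end{lem}
\begin{proof}
For $j=2,3$, the curves $B_1$ and $A_j$ meet once, while $B_j$ and the meridians of $V_j$ miss $B_1$. So the Heegaard splitting $(W_1,W_j)$ is a stabilization of $(W_1',W_j')$. Also $G_2\cup G_3=S^3$, so $W_2\cup W_3=V_2\cup V_3$ and $W_2'\cup W_3'=(V_2\cup V_3)\#(S^1\times S^2)$.
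\end{proof}

\begin{lem}\label{lem_primitive}
If $m$ meets some meridian of $W_1'$ exactly once, then $\T$ is a 1-surgery on a $(g-2;k_1,k_2,k_3)$-trisection.
\end{lem}
\begin{proof}
Isotope this meridian in $\Sigma'$ so that it crosses the annulus $P'$ along the first seam and misses $D_1$. The rest of it is an embedded arc $a_1\subset F$ from $D_2$ to $D_3$. Complete it to a cut system of $W_1'$ by curves $\alpha_1$ which miss it, $P'$ and $D_1$. These curves define a handlebody $V_1$ bounded by $F$.

For $j=2,3$, the splitting $(W_1',W_j')$ is a stabilization of $(V_1,V_j)$. So $(F;V_1,V_2,V_3)$ is a trisection with the stated parameters. By construction, $\T$ is its 1-surgery along $a_1\cup a_2^0\cup a_3^0$.
\end{proof}

\begin{prop}\label{prop_stabilize}
If a $(g;k_1,k_2,k_3)$-trisection $\T$ has a five-chain centered at $W_1$, then $\T\#\U_1$ is a 1-surgery on a $(g-1;k_1+1,k_2,k_3)$-trisection.
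\end{prop}
\begin{proof}
Form $\T\#\U_1=(\widehat\Sigma;\widehat W_1,\widehat W_2,\widehat W_3)$ by attaching a small tube to $\Sigma$ outside $G$. The meridian $m_0$ of the tube is a meridian of $\widehat W_2$ and $\widehat W_3$. The curve $\ell_0$ which runs once over the tube and returns along a short arc is a meridian of $\widehat W_1$.

The curve $A_1^0\subset G$ misses $B_1$ and meets $B_2$ once. Extend it by a finger, avoiding the $B_i$, to a simple loop based at one foot of the tube. Let $\psi$ be the diffeomorphism of $\widehat\Sigma$ which slides that foot once around the loop. It fixes $B_1$. By Lemma \ref{lem_preserve}(1), applied to $m_0$, it preserves $\widehat W_2$ and $\widehat W_3$. Hence
\[ \T\#\U_1\cong(\widehat\Sigma;\psi\widehat W_1,\widehat W_2,\widehat W_3), \]
and the right side is again of the form \eqref{eq_chained}. The meridian $\psi(\ell_0)$ of $\psi\widehat W_1$ misses $B_1$ and meets $B_2$ exactly once. Lemma \ref{lem_primitive} now applies.
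\end{proof}

\subsection{The classification}

\begin{prop}\label{prop_three}
Let $\T$ be a $(3;k_1,k_2,k_3)$-trisection with all $k_i\leq1$ and with a five-chain centered at $W_1$.
\begin{enumerate}
\item If $k_1=0$, then $\T$ is standard.
\item If $k_1=1$, then $k_2=k_3$ and $\T\#\U_1\cong\T^*\#\U_1$. If $k_2=0$, then $\T^*$ is $\U_1\#\Q$ or $\U_1\#\wt\Q$. If $k_2=1$, then $\T^*$ is $\T_p$ or $\T_p'$ for some $p\geq0$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose $k_1=0$. By Lemma \ref{lem_chain} and Theorem \ref{thm_known}, $\T'$ is a connected sum of two genus one trisections. Exactly one summand has first parameter equal to $1$, and that summand is $\U_1$ or $\ZZ_1$. It contains a non-separating common meridian of $W_2'$ and $W_3'$. The genus two Heegaard splitting of $S^1\times S^2$ has only one non-separating common meridian up to isotopy \cite[Lemma 2.4]{CK}, so this curve is $m$.

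If the summand is $\U_1$, then Lemma \ref{lem_primitive} shows that $\T$ is a 1-surgery on a genus one trisection with $k_1=0$. The latter is simply connected, so $\T$ is standard by Example \ref{examp_simply}. If the summand is $\ZZ_1$, then $m$ is a meridian of $W_1'$. Hence $B_2$ is a meridian of both $W_1$ and $W_2$. It meets $A_3$ once, so $\T$ is stabilized and therefore standard.

Suppose $k_1=1$. By Proposition \ref{prop_stabilize}, $\T\#\U_1\cong\T''[w]$ for some $(2;2,k_2,k_3)$-trisection $\T''$. By Theorem \ref{thm_known}, $\T''$ is a sum of two genus one trisections, each of which is $\U_1$ or $\ZZ_1$. They are not both $\ZZ_1$, because $k_2\leq1$. If $\T''=\U_1\#\U_1$, then $k_2=k_3=0$ and we apply Example \ref{examp_simply}. If $\T''=\ZZ_1\#\U_1$, then $k_2=k_3=1$. In this case $w$ is $x^p$ or $x^pz$ up to inversion, with $p\geq0$, and Theorem \ref{thm_unique} gives $\T''[w]\cong\ZZ_1[w]\#\U_1$.
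\end{proof}

\begin{thm}\label{thm_three}
Let $\T$ be a $(3;k_1,k_2,k_3)$-trisection which is weakly reducible or has a dependent triple. Then one of the following holds.
\begin{enumerate}
\item $\T$ is standard.
\item $(k_1,k_2,k_3)$ is $(1,1,1)$ or a permutation of $(1,0,0)$, and there is an $i$ with $k_i=1$ such that $\T\#\U_i\cong\T^*\#\U_i$. Here $\T^*$ is standard, or is $\T_p$ or $\T_p'$ for some $p\geq2$.
\end{enumerate}
\end{thm}
\begin{proof}
If $\T$ is reducible or some $k_i\geq2$, then $\T$ is standard by Theorem \ref{thm_known}. Otherwise $\T$ has a five-chain by Theorem \ref{thm_AZ}. Permute the indices cyclically so that it is centered at $W_1$. Such a permutation preserves standardness. It also preserves $\T_p$ and $\T_p'$, by Theorem \ref{thm_unique} and the cyclic symmetry of the construction in Section \ref{section_surgery}. Now apply Proposition \ref{prop_three}, noting that $\T_p$ and $\T_p'$ are standard for $p\leq1$ by Example \ref{examp_small}.
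\end{proof}

\subsection{The stabilization is needed}

\begin{thm}\label{thm_sharp}
For odd $p\geq 3$, the manifold $S_p$ has at least $\phi(p)/2$ pairwise non-diffeomorphic weakly reducible trisections of genus three, where $\phi$ is Euler's function. Each of them becomes diffeomorphic to $\T_p\#\U_1$ after one stabilization.
\end{thm}
\begin{proof}
Write $\ZZ_1\#\U_1=(\Sigma';W_1',H,H)$. The group $H_1(H)$ has a basis $x,y$ in which the meridians of $W_1'$ span $\Z y$. Let $q$ be coprime to $p$, and choose integers $r,s$ with $rq-sp=1$. Diffeomorphisms of $H$ realize every automorphism of $H_1(H)$. So we can write $H=V\natural J$, where $V$ and $J$ are solid tori whose cores represent
\[ e=rx+sy\qquad\text{and}\qquad \ell=px+qy. \]
Identify $\Sigma'$ with the surface \eqref{eq_compressed}, taking $F=\partial V$, $V_2=V_3=V$, and $m$ the meridian of $J$. By Lemma \ref{lem_chain} we obtain a $(3;1,1,1)$-trisection $\mathcal S_q$ of the form \eqref{eq_chained}, of a manifold $X=X_1\cup X_2\cup X_3$. The meridian of $V$ is a meridian of $W_2$ and $W_3$ which misses $B_1$, so $\mathcal S_q$ is weakly reducible.

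Let $\Lambda_i\subset H_1(\Sigma)$ be spanned by the meridians of $W_i$. Then $H_1(X_i)=H_1(\Sigma)/(\Lambda_{i+1}+\Lambda_{i+2})$, and $H_1(X)$ is the quotient by all three $\Lambda_i$. Let $B_1^\perp$ be the subgroup of classes having zero intersection with $B_1$, so that $B_1^\perp/\Z B_1=H_1(\Sigma')$. Since $A_2$ and $A_3$ each meet $B_1$ once, $B_1^\perp$ surjects onto all of these quotients. We find that
\[ H_1(X_2)=H_1(X_3)=H_1(H)/\Z y,\qquad H_1(X_1)=H_1(V). \]
The first two groups are generated by $x$ and the last by $e$. To get $H_1(X)$ from $H_1(H)/\Z y$ we must also kill the class $A_2\pm A_3$ which lies in $B_1^\perp$. This class is supported in $G$ and has intersection $\pm1$ with $m$, so its image in $H_1(H)$ is $\pm\ell$. Therefore $H_1(X)=\Z/p$ is generated by $x$, and the generators of $H_1(X_1),H_1(X_2),H_1(X_3)$ map to
\[ \pm rx,\qquad \pm x,\qquad \pm x. \]

This triple, up to automorphisms of $H_1(X)$, is a diffeomorphism invariant of the trisection. It is the rank one case of the Nielsen invariants of \cite{Is}. Since $r\equiv q^{-1}$ mod $p$, it determines $q$ mod $p$ up to sign, even if we allow the three pieces to be permuted. This gives $\phi(p)/2$ distinct trisections.

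Finally, Proposition \ref{prop_three}(2) applies to $\mathcal S_q$. Since $H_1(X)=\Z/p$ with $p$ odd, it gives $\mathcal S_q\#\U_1\cong\T_p\#\U_1$. In particular $X\cong S_p$.
\end{proof}

\begin{remark}[The first examples]
The three pieces of $\T_p$ carry the same generator of $H_1(S_p)$. So $\mathcal S_q$ is not diffeomorphic to $\T_p$ when $q\not\equiv\pm1$ mod $p$, which happens first for $p=5$. By Theorem \ref{thm_one_relator}, such an $\mathcal S_q$ contains a five-chain but is not a 1-surgery. Thus the stabilization in Proposition \ref{prop_stabilize} cannot be omitted either.
\end{remark}

The invariant above vanishes on simply connected manifolds, which leaves the following case of Theorem \ref{thm_three} undecided.

\begin{question}\label{question_last}
Is every weakly reducible genus three trisection of $S^4$, $S^2\times S^2$ or $\CP\#\overline{\CP}$ standard?
\end{question}

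%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
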